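\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\def\GL{\mathrm{GL}}
\def\bC{{\mathbb C}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}

\title{Clustered families of linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study irreducible families $B$ of $k$-dimensional subspaces of a complex vector space. Following Coskun and Riedl, $B$ is $\ell$-clustered if its codimension drops by $\ell$ on passing to the $(k+1)$-dimensional subspaces that contain a member of $B$. They classified these families for $\ell=1$. We determine their structure for every $\ell$: for some $a\leq \ell$, the family $B$ has codimension at most $\binom{\ell-a+1}{2}$ in the variety of all subspaces containing a member of a fixed family of $a$-dimensional subspaces. The bound is sharp. As a consequence, we obtain a quadratic form of the codimension estimate of Riedl and Yang.
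These results follow from a rigidity theorem for arbitrary irreducible subvarieties of Grassmannians: whenever two consecutive parts of the smallest partition occurring in the cohomology class differ by at least two, the subvariety lies in a canonical incidence variety. The proof combines a stationarity lemma for evaluation maps on the conormal space with an integrability argument.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with algebraic families of linear spaces, and with the way their codimension changes when the members are enlarged. The question is elementary, but it governs the behaviour of special loci of projective varieties under linear sections. It is the basis of the Grassmannian technique of Riedl and Yang, which has been applied to rational curves, zero-cycles and entire curves on hypersurfaces \cite{RY20,RY22,CoR22}.

We need some notation in order to recall what is known. Let $V$ be a complex vector space of dimension $n$, and let $\bG_k$ be the Grassmannian of its $k$-dimensional subspaces, with $k<n$. A \emph{family} is an irreducible closed subvariety $B\subset \bG_k$. For $0\leq s\leq n-k$, its $s$-th \emph{containing family} is
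$$
B^{(s)}\coloneqq\left\{\Lambda'\in \bG_{k+s}\mid \Lambda'\supset\Lambda \text{ for some }\Lambda\in B\right\}.
$$
One says that $B$ is \emph{$\ell$-clustered} if $\codim B-\codim B^{(1)}=\ell$, and we call $\ell$ the \emph{index} of $B$. The basic examples are the \emph{incidence varieties}
$$
I(Z)\coloneqq Z^{(k-a)}=\left\{\Lambda\in\bG_k\mid \Lambda\supset L\text{ for some }L\in Z\right\},
$$
where $Z\subset\bG_a$ is a family and $0\leq a\leq k$. They have index at most $a$. When $Z$ is a single point $L$ we write $\bG_k(L)$ for $I(Z)$, and we identify it with the Grassmannian of $(k-a)$-dimensional subspaces of $V/L$.

Riedl and Yang proved that every family $B\neq\bG_k$ has positive index \cite{RY20,RY22}. Coskun and Riedl \cite{CoR22} introduced clustered families, and showed that the $1$-clustered ones of codimension at least two are incidence varieties $I(Z)$ with $Z\subset\bP(V)$. For arbitrary $\ell$, they constrained the cohomology class of $B$, proved that $\codim B\leq \ell(n-k)$, and showed that equality holds only for the varieties $\bG_k(L)$. To our knowledge, no description was available for $\ell\geq 2$ outside this extremal case. Our first result provides one. We say that $B$ is \emph{swept out} by a collection of subvarieties if their union is dense in $B$.

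\begin{theoremalpha}\label{thm:A}
Let $B\subset\bG_k$ be an $\ell$-clustered family. Then there exist an integer $0\leq a\leq \ell$ and a family $Z\subset\bG_a$ such that $I(Z)$ is $a$-clustered, $B\subset I(Z)$, and
$$
c\coloneqq\codim_{I(Z)}B\leq\binom{\ell-a+1}{2}.
$$
Moreover, $B$ is swept out by $(\ell-a)$-clustered families of codimension $c$ in the Grassmannians $\bG_k(L)$, with $L\in Z$.

Conversely, a family swept out by families of index at most $\ell-a$ in Grassmannians $\bG_k(L)$, with $\dim L=a$, has index at most $\ell$.
\end{theoremalpha}

Thus incidence conditions account for all of the codimension of $B$, up to an error that depends neither on $k$ nor on $n$. For $\ell=1$ we recover the theorem of Coskun and Riedl. The next case reads as follows.

\begin{corollaryalpha}\label{cor:B}
A family $B\subset\bG_k$ of codimension at least $4$ has index at most $2$ if and only if either $B=I(Z)$ for a family $Z$ of points or of lines of $\bP(V)$, or $B$ is a divisor in $I(Z)$ for a family $Z$ of points of $\bP(V)$.
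\end{corollaryalpha}

\smallskip
In the applications, one knows that $B^{(s)}\neq\bG_{k+s}$ for some large $s$, and the estimate of Riedl and Yang gives $\codim B\geq s+1$. If $\codim B\leq 2s$, the theorem of Coskun and Riedl applies to one of the containing families. This is the source of the condition $d\geq \frac32 n+O(1)$ in their results on hypersurfaces of degree $d$ in $\bP^n$. We extend this linear range to a quadratic one.

\begin{theoremalpha}\label{thm:C}
Let $B\subsetneq\bG_k$ be a family of codimension $c$, and let $s$ be the largest integer such that $B^{(s)}\neq\bG_{k+s}$. If $c<\binom{s+2}{2}$, then there exists a family $Z\subset\bG_a$, with
$$
1\leq a\leq\frac{2c}{s+3},
$$
such that $B\subset I(Z)$ and $B^{(s)}=I(Z)^{(s)}$.
\end{theoremalpha}

Both theorems are sharp, because of the linear spaces tangent to a smooth quadric along a linear subspace.

\begin{theoremalpha}\label{thm:D}
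Let $\ell\geq1$, $k\geq 2\ell+\binom{\ell+1}{2}$ and $n\geq k+\ell$. There exists an $\ell$-clustered family $B\subset\bG_k$ such that, for every $0\leq s\leq\ell$ and every subspace $L\subset V$ with $\dim L\leq\ell$,
$$
\codim_{\bG_{k+s}(L)}\left(B^{(s)}\cap\bG_{k+s}(L)\right)\geq\codim B^{(s)}=\binom{\ell-s+1}{2}.
$$
\end{theoremalpha}

For this family, Theorem \ref{thm:A} holds only with $a=0$, and the bound is attained. Moreover $c=\binom{s+2}{2}$ with $s=\ell-1$, and the conclusion of Theorem \ref{thm:C} fails.

We do not list the families of bounded codimension that occur as building blocks in Theorem \ref{thm:A}, and no finite list should be expected. Every family of codimension $m$ has index at most $m$, and every space of matrices of bounded rank arises from a clustered family (see Remark \ref{rem:linear}). The extremal case seems more accessible.

\smallskip
\noindent{\bf Question.} Which $\ell$-clustered families of codimension $\binom{\ell+1}{2}$ lie in no incidence variety $I(Z)\neq\bG_k$ with $Z\subset \bG_a$ and $a\leq\ell$?

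\smallskip
Theorems \ref{thm:A} and \ref{thm:C} are consequences of a statement about all subvarieties of Grassmannians. Write $[B]=\sum c_\lambda\sigma_\lambda$ in the Schubert basis, where the partitions $\lambda$ have at most $k$ parts, each at most $n-k$. Among those with $c_\lambda\neq0$ there is a smallest one for the dominance order (Proposition \ref{prop:schubert}). We call it the \emph{type} of $B$. The index of $B$ is the number of nonzero parts of its type.

\begin{theoremalpha}\label{thm:main}
Let $B\subset\bG_k$ be a family of type $\mu$, and let $a\geq1$ be an integer such that
\begin{equation}\label{eq:gap}
\mu_a\geq\mu_{a+1}+2.
\end{equation}
Then there exists a unique family $Z\subset\bG_a$ such that $B\subset I(Z)$ and $I(Z)$ has type $(\mu_1,\dots,\mu_a)$. Furthermore:
\begin{itemize}
\item[(i)] $B^{(s)}=I(Z)^{(s)}$ for all $s\geq\mu_{a+1}$;
\item[(ii)] $B$ is swept out by families of type $(\mu_{a+1},\dots,\mu_k)$ in the Grassmannians $\bG_k(L)$, with $L\in Z$.
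\end{itemize}
\end{theoremalpha}

If $a<k$, $\mu_a\geq 1$ and $n$ is large, then condition \eqref{eq:gap} is also necessary for (ii) to hold for all families of type $\mu$ (Proposition \ref{prop:optimal}).

The closest earlier results, besides \cite{CoR22}, are the rigidity theorems for subvarieties whose class is a multiple of a single Schubert class, due to Walters, Bryant, Hong and Robles--The \cite{Wal97,Bry00,Hon05,RT12}. They are also proved by differential-geometric methods. In Theorem \ref{thm:main} the class may have any number of terms, and the hypothesis concerns only one of them.

\smallskip
Let us describe the proof. The conormal space $N$ of $B$ at a general point $\Lambda$ is a space of linear maps $V/\Lambda\to\Lambda$. We show that the codimension of $B^{(s)}$ is the dimension of the subspace of $N$ that kills $s$ general vectors. Condition \eqref{eq:gap} then says that two consecutive vectors impose the same number $a$ of conditions. We deduce that the remaining conormal vectors take their values in one $a$-dimensional subspace $L\subset\Lambda$. Finally, the symmetry of the second fundamental form shows that $L$ stays fixed when a member of the containing family moves around it.

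These two steps have counterparts in the study of subvarieties of very general hypersurfaces. There, multiplication maps whose rank grows twice by one single out a line, and the associated distribution is integrable. This method is due to Voisin, Clemens and Clemens--Ran \cite{V96,C03,CR04}, and it was extended to complete intersections by Bastianelli and Pacienza \cite{BP26}. In Lemma \ref{lem:stationary} we use the arguments of \cite[Lemma 4.2]{BP26}, with increments of arbitrary size.

\smallskip
The plan of the paper is the following. In Section \ref{s:prel} we compute the conormal spaces of the containing families and relate them to the class of $B$. Section \ref{s:loci} concerns incidence and degeneracy loci, and contains the proof of Theorem \ref{thm:D}. In Section \ref{s:ev} we study the evaluation maps, and in Section \ref{s:int} we integrate the distribution that they define. Theorem \ref{thm:main} is proved in Section \ref{s:main}, and the remaining results are deduced from it in Section \ref{s:rest}.

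\section{Setting and preliminaries}\label{s:prel}

\subsection{Notation}
The ground field is $\bC$. A property holds at a \emph{general} point of an irreducible variety if it holds on a dense Zariski open subset. Partitions are extended by zeros, $|\lambda|$ is the sum of the parts of $\lambda$, and $x_+\coloneqq\max\{x,0\}$. If $|\mu|=|\lambda|$, then $\lambda$ dominates $\mu$ if and only if
\begin{equation}\label{eq:dominance}
\sum_i(\mu_i-s)_+\leq\sum_i(\lambda_i-s)_+\qquad\text{for all }s\geq0.
\end{equation}
Given a space $N$ of linear maps defined on $V$, and vectors $v,v_1,\dots,v_s\in V$, we set
$$
Nv\coloneqq\{\xi v\mid\xi\in N\}\quad\text{and}\quad N(v_1,\dots,v_s)\coloneqq\{\xi\in N\mid \xi v_1=\dots=\xi v_s=0\}.
$$
We denote by $NV$ the sum of the images of the elements of $N$.

\subsection{The conormal space}\label{ss:conormal}
The tangent space of $\bG_k$ at $\Lambda$ is $\Hom(\Lambda,V/\Lambda)$, which is a quotient of $\End(V)$. By means of the trace form, we identify the cotangent space with
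$$
T^*_\Lambda=\Hom(V/\Lambda,\Lambda)=\{\xi\in\End(V)\mid \operatorname{Im}\xi\subset\Lambda\subset\operatorname{Ker}\xi\}.
$$
If $\Lambda$ is a smooth point of a family $B$, we denote by $N_{B,\Lambda}\subset T^*_\Lambda$ the conormal space.

We will also use affine charts. Let $V=\Lambda_0\oplus Q$ with $\Lambda_0\in\bG_k$. The graphs $\Lambda_X$ of the maps $X\in\Hom(\Lambda_0,Q)$ form an open subset of $\bG_k$. We extend $X$ by zero on $Q$, so that $g_X\coloneqq 1+X\in\GL(V)$ acts on this chart as the translation by $X$. If $X$ is a smooth point of $B$, then
\begin{equation}\label{eq:chart}
N_{B,\Lambda_X}=g_XN_Xg_X^{-1},\quad\text{where}\quad N_X\coloneqq\{\xi\in\Hom(Q,\Lambda_0)\mid\tr(\xi\varphi)=0\ \text{ for all }\varphi\in T_XB\}.
\end{equation}

\begin{lemma}\label{lem:conormal}
Let $B\subset\bG_k$ be a family, let $0\leq s\leq n-k$, and let $(\Lambda,v_1,\dots,v_s)\in B\times V^s$ be general. Then $\Lambda'\coloneqq\Lambda+\langle v_1,\dots,v_s\rangle$ is a general point of $B^{(s)}$, and
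$$
N_{B^{(s)},\Lambda'}=N_{B,\Lambda}(v_1,\dots,v_s).
$$
\end{lemma}

\begin{proof}
Let $P$ be the variety of flags $\Lambda\subset\Lambda'$, where $\Lambda$ is a smooth point of $B$ and $\Lambda'\in\bG_{k+s}$. It is smooth and irreducible, and it dominates $B^{(s)}$. This gives the first assertion.

Since $\GL(V)$ acts transitively on the flag variety, each tangent vector to the latter at $(\Lambda,\Lambda')$ is induced by some $A\in\End(V)$. It is tangent to $P$ if and only if $A$ lies in the orthogonal $N_{B,\Lambda}^\perp$ for the trace form. By generic smoothness, the tangent space of $B^{(s)}$ at $\Lambda'$ is the image of $N_{B,\Lambda}^\perp$. Hence
$$
N_{B^{(s)},\Lambda'}=N_{B,\Lambda}\cap T^*_{\Lambda'}.
$$
An element of $N_{B,\Lambda}$ has image in $\Lambda\subset\Lambda'$ and kills $\Lambda$. So it lies in $T^*_{\Lambda'}$ exactly when it kills $v_1,\dots,v_s$.
\end{proof}

\subsection{The type of a family}
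We set $\varepsilon_s\coloneqq\codim B^{(s)}$, with $\varepsilon_s=0$ for $s\geq n-k$, and $\ell_s\coloneqq\varepsilon_{s-1}-\varepsilon_s$ for $s\geq1$. Let $N$ be the conormal space at a general point of $B$. By Lemma \ref{lem:conormal}, for general vectors $v_i$ we have
\begin{equation}\label{eq:ranks}
\varepsilon_s=\dim N(v_1,\dots,v_s)\quad\text{and}\quad\ell_s=\dim N(v_1,\dots,v_{s-1})v_s.
\end{equation}
As $N(v_1,\dots,v_s)v_{s+1}\subset N(v_1,\dots,v_{s-1})v_{s+1}$, it follows that $k\geq\ell_1\geq\ell_2\geq\cdots$. Let $\mu$ be the partition conjugate to $(\ell_1,\ell_2,\dots)$, so that
\begin{equation}\label{eq:type}
\ell_s=\#\{i\mid\mu_i\geq s\}\quad\text{and}\quad\varepsilon_s=\sum_i(\mu_i-s)_+.
\end{equation}
In particular, $|\mu|=\codim B$, and $\mu$ has $\ell_1$ nonzero parts. The partition attached in this way to $B^{(s)}$ has parts $(\mu_i-s)_+$.

We now check that $\mu$ is the type defined in the introduction. The existence of a smallest term is an analogue of the convexity of the support of multidegrees \cite{CCLMZ20}, and the relation between the index and the number of parts is due to \cite{CoR22}.

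\begin{proposition}\label{prop:schubert}
Let $[B]=\sum c_\lambda\sigma_\lambda$. Then $c_\mu\neq0$, and every $\lambda$ with $c_\lambda\neq0$ dominates $\mu$.
\end{proposition}

\begin{proof}
We have $c_\lambda=B\cdot\Omega_\lambda$, where $\Omega_\lambda$ is the Schubert variety of dimension $|\lambda|$ dual to $\sigma_\lambda$. At a point $\Lambda$ of its open cell, the tangent space of $\Omega_\lambda$ is spanned by the maps $e_i^*\otimes v_j$ with $j\leq\lambda_i$, for suitable bases $(e_i^*)$ of $\Lambda^*$ and $(v_j)$ of $V/\Lambda$. By translating $\Omega_\lambda$, we obtain any point $\Lambda$ and any pair of bases. Such a translate is transverse to $B$ at a smooth point $\Lambda$ if and only if the map
\begin{equation}\label{eq:transverse}
N_{B,\Lambda}\longrightarrow\bC^{|\lambda|},\qquad\xi\longmapsto\left(e_i^*(\xi v_j)\right)_{j\leq\lambda_i}
\end{equation}
is bijective.

Suppose that $c_\lambda\neq0$. By Kleiman's transversality theorem \cite{Kle74}, a general translate of $\Omega_\lambda$ meets $B$ transversally, at $c_\lambda$ smooth points of $B$ lying in the open cell. At such a point \eqref{eq:transverse} is bijective. By semicontinuity,
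$$
\varepsilon_s\leq\dim N_{B,\Lambda}(v_1,\dots,v_s)\leq\sum_i(\lambda_i-s)_+,
$$
which is \eqref{eq:dominance}.

Now let $\lambda=\mu$, let $\Lambda$ and the $v_j$ be general, and set $N=N_{B,\Lambda}$. For a general basis $(e_i^*)$, the forms $e_1^*,\dots,e^*_{\ell_j}$ are independent on $N(v_1,\dots,v_{j-1})v_j$ for every $j$. If $\xi$ is in the kernel of \eqref{eq:transverse}, we get $\xi v_j=0$ by induction on $j$, so $\xi=0$. Thus a translate of $\Omega_\mu$ meets $B$ transversally at $\Lambda$. All nearby translates meet $B$ as well, and therefore $c_\mu\neq0$.
\end{proof}

\begin{remark}\label{rem:linear}
Let $N\subset\Hom(Q,\Lambda_0)$ be any subspace, and let $B\subset\bG_k$ be the closure of the linear subspace $N^\perp$ of the chart $\Hom(\Lambda_0,Q)$. By \eqref{eq:chart}, the conormal space of $B$ at every point of the chart is conjugate to $N$. The index of $B$ is then the maximal rank of the maps $N\to\Lambda_0$, $\xi\mapsto\xi v$. Up to removing a common kernel, every linear space of matrices arises in this way. We refer to \cite{EH88} for the problem of classifying such spaces when the rank is bounded.
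\end{remark}

\section{Incidence and degeneracy loci, and proof of Theorem \ref{thm:D}}\label{s:loci}

\subsection{Incidence loci}
Let $L\subset\Lambda$. The cotangent space of $\bG_k(L)$ at $\Lambda$ is $\Hom(V/\Lambda,\Lambda/L)$, and the restriction of covectors is the reduction modulo $L$. For a subspace $N\subset T^*_\Lambda$, we denote the kernel of the restriction by
$$
N^L\coloneqq\{\xi\in N\mid\operatorname{Im}\xi\subset L\}.
$$
If $B'\subset B\cap\bG_k(L)$ is a family, and $\Lambda$ is a smooth point of both $B$ and $B'$, then
\begin{equation}\label{eq:restriction}
N_{B,\Lambda}/N_{B,\Lambda}^L\subset N',
\end{equation}
where $N'$ is the conormal space of $B'$ in $\bG_k(L)$ at $\Lambda$.

\begin{lemma}\label{lem:sweep}
Suppose that $B$ is swept out by families of index at most $m$ in Grassmannians $\bG_k(L)$, with $\dim L=a$. Then $B$ has index at most $a+m$.
\end{lemma}

\begin{proof}
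One of these families, say $B'\subset\bG_k(L)$, meets the dense open set of smooth points of $B$ where \eqref{eq:ranks} holds. Let $\Lambda\in B'$ and $v\in V$ be general. By \eqref{eq:restriction}, the image of $N_{B,\Lambda}v$ in $\Lambda/L$ lies in $N'v$. Hence $\dim N_{B,\Lambda}v\leq a+m$.
\end{proof}

\subsection{Degeneracy loci}
Let $q$ be a nondegenerate symmetric bilinear form on $V$. For a subspace $\Lambda$, we set $R_\Lambda\coloneqq\Lambda\cap\Lambda^\perp$, and we define
$$
D_{k,m}\coloneqq\{\Lambda\in\bG_k\mid\dim R_\Lambda\geq m\}.
$$

\begin{lemma}\label{lem:quadric}
Let $L\subset V$ have dimension $a\leq k$, and let $U\subset\bG_k(L)$ be the open set where $R_\Lambda\cap L=0$. The locus in $U$ where $\dim R_\Lambda=m$ is empty or smooth of codimension $\binom{m+1}{2}$. Moreover,
$$
\codim_{\bG_k(L)}\left(D_{k,m}\cap\bG_k(L)\right)\geq\min\left\{\binom{m+1}{2},\,k-2a+1\right\}.
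$$
\end{lemma}

\begin{proof}
Let $\Lambda\in U$ be such that $R=R_\Lambda$ has dimension $m$. The symmetric forms of corank $m$ on $\Lambda$ make up a smooth variety, whose normal space at $q|_\Lambda$ is $\Sym^2R^*$. The normal component of the derivative of $q|_\Lambda$ along $\varphi\in\Hom(\Lambda/L,V/\Lambda)$ is
\begin{equation}\label{eq:derivative}
(r,r')\longmapsto q(\varphi r,r')+q(r,\varphi r').
\end{equation}
The map $R\to\Lambda/L$ is injective, and the map $V/\Lambda\to R^*$ induced by $q$ is surjective. So every element of $\Sym^2R^*$ has the form \eqref{eq:derivative}, and the first assertion follows by transversality.

If $\Lambda\notin U$, then $\Lambda\subset x^\perp$ for some $[x]\in\bP(L)$. For fixed $x$, this condition defines a subset of $\bG_k(L)$ which is empty or of codimension $k-a$. Thus the complement of $U$ has codimension at least $(k-a)-(a-1)$.
\end{proof}

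\begin{proof}[Proof of Theorem \ref{thm:D}]
Since $\ell\leq\min\{k,n-k\}$, there are subspaces $\Lambda\in\bG_k$ with $\dim R_\Lambda=\ell$. To obtain one, take an isotropic subspace $R$ of dimension $\ell$, and the preimage of a nondegenerate $(k-\ell)$-dimensional subspace of $R^\perp/R$. Let $B$ be the closure of an irreducible component of the set of these subspaces.

We apply Lemma \ref{lem:quadric} and \eqref{eq:derivative} with $L=0$. The conormal space of $B$ at a general point is $\Sym^2R_\Lambda$, viewed as a space of symmetric maps $R_\Lambda^*\to R_\Lambda$ composed with the surjection $V\to R^*_\Lambda$. For $s\leq\ell$, the elements killing $s$ general vectors form the symmetric square of an $(\ell-s)$-dimensional space. By Lemma \ref{lem:conormal} we get $\codim B^{(s)}=\binom{\ell-s+1}{2}$, and in particular $B$ is $\ell$-clustered.

If $\Lambda'\supset\Lambda$ and $\dim\Lambda'/\Lambda=s$, then $R_{\Lambda'}$ contains $R_\Lambda\cap\Lambda'^\perp$, which has codimension at most $s$ in $R_\Lambda$. Hence $B^{(s)}\subset D_{k+s,\ell-s}$. As $k+s-2\dim L+1>\binom{\ell+1}{2}$, Lemma \ref{lem:quadric} gives the required inequality.
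\end{proof}

\section{Evaluation maps}\label{s:ev}

In this section $N\subset\Hom(V,\Lambda)$ is an arbitrary space of linear maps, and the integers $\ell_s$ are defined by \eqref{eq:ranks}. We start from a standard property of matrices of maximal rank in a linear space (cf. \cite{Fla62}).

\begin{lemma}\label{lem:maxrank}
Let $M\subset\Hom(V,\Lambda)$ be a subspace, and let $w\in V$ be such that $\dim Mw$ is maximal. Then $M(w)V\subset Mw$.
\end{lemma}

\begin{proof}
Choose $\xi_1,\dots,\xi_a\in M$ such that the vectors $\xi_iw$ form a basis of $Mw$. Suppose that $\xi w=0$ and $\xi v\notin Mw$ for some $\xi\in M$ and $v\in V$. For small $t\neq0$, the vectors
$$
\xi_1(w+tv),\ \dots,\ \xi_a(w+tv),\ \ t^{-1}\xi(w+tv)=\xi v
$$
are independent. So $\dim M(w+tv)>a$, where $M(w+tv)$ stands here for the space of values of $M$ at $w+tv$. This contradicts the choice of $w$.
\end{proof}

\begin{lemma}\label{lem:stationary}
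Assume that $\ell_{s+1}=\ell_{s+2}=a\geq1$ for some $s\geq0$. Let $v_1,\dots,v_s\in V$ be general, and set $M\coloneqq N(v_1,\dots,v_s)$ and $L\coloneqq MV$.
\begin{itemize}
\item[(i)] The subspace $L\subset\Lambda$ has dimension $a$.
\item[(ii)] For general $v,w\in V$, the map $M\to L\oplus L$, $\xi\mapsto(\xi v,\xi w)$, is surjective.
\item[(iii)] The subspace $L$ does not depend on the general vectors $v_1,\dots,v_s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v,w$ be general. The spaces $M(w)v\subset Mv$ have dimensions $\ell_{s+2}$ and $\ell_{s+1}$, so they are equal. By Lemma \ref{lem:maxrank}, we obtain
\begin{equation}\label{eq:stationary}
Mv=M(w)v\subset Mw.
\end{equation}
For fixed general $w$, this inclusion holds for general $v$, and hence for all $v$. Thus $L=Mw$, which proves (i). It follows that $Mw=L$ and $M(w)v=L$, and this is (ii).

By \eqref{eq:stationary} we also have $L=N(v_1,\dots,v_s,w)V$. The right-hand side is symmetric in the $s+1$ vectors. Therefore $L$ does not change when one of the $v_i$ is replaced by a general vector. We get (iii) by replacing them one at a time.
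\end{proof}

\section{Integrability of the incidence distribution}\label{s:int}

Let $C\subset\bG_k$ be a family with $\ell_1=\ell_2=a\geq1$. We apply Lemma \ref{lem:stationary}, with $s=0$, to its conormal spaces. On a smooth dense open subset $C^\circ\subset C$, we obtain a morphism
\begin{equation}\label{eq:gamma}
\gamma\colon C^\circ\longrightarrow\bG_a,\qquad\Lambda\longmapsto N_{C,\Lambda}V\subset\Lambda.
\end{equation}
Let $Z$ be the closure of its image. For $\Lambda\in C^\circ$ and $L=\gamma(\Lambda)$, we consider
$$
\mathcal D_\Lambda\coloneqq\Hom(\Lambda/L,V/\Lambda),
$$
the tangent space of $\bG_k(L)$ at $\Lambda$. Every conormal vector has image in $L$, so it annihilates $\mathcal D_\Lambda$. Hence $\mathcal D$ is a distribution on $C^\circ$.

\begin{proposition}\label{prop:integrable}
The differential of $\gamma$ vanishes on $\mathcal D$, and $C=I(Z)$.
\end{proposition}

\begin{proof}
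Fix $\Lambda_0\in C^\circ$ and set $L=\gamma(\Lambda_0)$. We work in a chart $\Hom(\Lambda_0,Q)$ as in \S\ref{ss:conormal}. For $X\in C^\circ$ near $0$, let $L_X\coloneqq N_XQ\subset\Lambda_0$. By \eqref{eq:chart}, we have
\begin{equation}\label{eq:gammachart}
\gamma(\Lambda_X)=(1+X)L_X.
\end{equation}
For $\varphi\in T_0C$, let $A_\varphi\in\Hom(L,\Lambda_0/L)$ be the derivative of $X\mapsto L_X$ along $\varphi$.

Any $\xi\in N_0$ extends to a local section $\xi(X)\in N_X$ of the conormal bundle. The $1$-form $\tr(\xi(X)\,dX)$ vanishes on $C$, and so does its exterior derivative. This means that
\begin{equation}\label{eq:symmetry}
\tr\left((\partial_\varphi\xi)\,\psi\right)=\tr\left((\partial_\psi\xi)\,\varphi\right)\qquad\text{for all }\varphi,\psi\in T_0C.
\end{equation}
Furthermore, $\xi(X)w\in L_X$ for every $w\in Q$, so that
\begin{equation}\label{eq:modL}
(\partial_\varphi\xi)w\equiv A_\varphi(\xi w)\mod L.
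\end{equation}

Let $\alpha,\beta$ be linear forms on $\Lambda_0/L$, and let $v,w\in Q$ be general. The maps $\varphi=\alpha\otimes v$ and $\psi=\beta\otimes w$ lie in $\mathcal D_{\Lambda_0}\subset T_0C$. For them, \eqref{eq:symmetry} and \eqref{eq:modL} give
$$
\beta\left(A_\varphi(\xi w)\right)=\alpha\left(A_\psi(\xi v)\right)\qquad\text{for all }\xi\in N_0.
$$
By Lemma \ref{lem:stationary}(ii), we can choose $\xi$ so that $\xi v=0$ and $\xi w$ is any prescribed vector of $L$. Since $\beta$ is arbitrary, we conclude that $A_\varphi=0$. The maps $\alpha\otimes v$ with $v$ general span $\mathcal D_{\Lambda_0}$, so $A_\varphi=0$ for all $\varphi\in\mathcal D_{\Lambda_0}$. Such a $\varphi$ also vanishes on $L$. Hence \eqref{eq:gammachart} yields $d\gamma(\varphi)=0$, which is the first assertion.

By generic smoothness, the fibre of $\gamma$ over a general $L\in Z$ has dimension at least $\dim\mathcal D_\Lambda=\dim\bG_k(L)$. It is contained in $\bG_k(L)$, so it is dense there. Thus $\bG_k(L)\subset C$ for general $L\in Z$. Since $I(Z)$ is the image of the irreducible variety $\{(L,\Lambda)\mid L\in Z,\ \Lambda\supset L\}$, we get $I(Z)\subset C$. The opposite inclusion holds because $\gamma(\Lambda)\subset\Lambda$ for $\Lambda\in C^\circ$.
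\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We set
$$
s\coloneqq\mu_{a+1}\quad\text{and}\quad m\coloneqq\mu_1+\dots+\mu_a.
$$
By \eqref{eq:gap} and \eqref{eq:type}, we have $\ell_{s+1}=\ell_{s+2}=a$ and $\varepsilon_s=m-as$.

\smallskip
\textbf{Existence of $Z$, and (i).} Proposition \ref{prop:integrable} applies to $C=B^{(s)}\subset\bG_{k+s}$. It provides a family $Z\subset\bG_a$ and a dominant map $\gamma\colon B^{(s)}\dashrightarrow Z$ such that
\begin{equation}\label{eq:Bs}
B^{(s)}=Z^{(k+s-a)}=I(Z)^{(s)}.
\end{equation}
Passing to the containing families, we obtain (i).

Let $(\Lambda,v_1,\dots,v_s)\in B\times V^s$ be general, and let $\Lambda'=\Lambda+\langle v_1,\dots,v_s\rangle$. By Lemma \ref{lem:conormal},
$$
\gamma(\Lambda')=N_{B,\Lambda}(v_1,\dots,v_s)V\subset\Lambda.
$$
This subspace depends only on $\Lambda$, by Lemma \ref{lem:stationary}(iii). We therefore have a dominant rational map
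$$
\pi\colon B\dashrightarrow Z\quad\text{such that}\quad\pi(\Lambda)\subset\Lambda.
$$
In particular, $B\subset I(Z)$.

The type of $Z\subset\bG_a$ has at most $a$ nonzero parts, so the same is true for the type $\nu$ of its containing family $I(Z)$. By \eqref{eq:Bs}, we have $(\nu_i-s)_+=\mu_i-s>0$ for $i\leq a$. Hence $\nu=(\mu_1,\dots,\mu_a)$.

\smallskip
\textbf{Uniqueness of $Z$.} Let $Z'\subset\bG_a$ have the same two properties. Then $I(Z')^{(s)}$ contains $B^{(s)}$ and has codimension $m-as=\varepsilon_s$, so the two families coincide. Let $L'\in Z'$ be general, and let $\Lambda'\supset L'$ be general of dimension $k+s$. Lemma \ref{lem:conormal}, applied to $Z'$, shows that $\Lambda'$ is a general point of $B^{(s)}$ and that $\gamma(\Lambda')\subset L'$. Thus $\gamma(\Lambda')=L'$, and $Z'=Z$.

\smallskip
\textbf{Proof of (ii).} The general fibre of $\gamma$ is dense in a Grassmannian $\bG_{k+s}(L)$, so
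$$
\dim Z=(k+s)(n-k-s)-\varepsilon_s-(k+s-a)(n-k-s)=a(n-k)-m.
$$
Let $B^\circ\subset B$ be a smooth dense open subset on which $\pi$ is a smooth morphism, and at whose points \eqref{eq:ranks} holds. The closures $B'$ of the irreducible components of the fibres of $\pi|_{B^\circ}$ sweep out $B$. If $B'$ lies over $L\in Z$, then $B'\subset\bG_k(L)$, and
$$
\codim_{\bG_k(L)}B'=(k-a)(n-k)-\dim B+\dim Z=|\mu|-m.
$$

Let $\Lambda\in B'\cap B^\circ$ be general. Set $N=N_{B,\Lambda}$, and let $N'$ be the conormal space of $B'$ in $\bG_k(L)$. By \eqref{eq:restriction}, we have $\dim N^L\geq m$. On the other hand, for general $v_1,\dots,v_s$ the evaluation map
\begin{equation}\label{eq:evL}
N^L\longrightarrow L^{\oplus s},\qquad\xi\longmapsto(\xi v_1,\dots,\xi v_s)
\end{equation}
has kernel of dimension at most $\varepsilon_s=m-as$. It follows that $\dim N^L=m$, that \eqref{eq:evL} is surjective, and that $N'=N/N^L$. For $t\leq s$, the snake lemma then gives an exact sequence
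$$
0\longrightarrow N^L(v_1,\dots,v_t)\longrightarrow N(v_1,\dots,v_t)\longrightarrow N'(v_1,\dots,v_t)\longrightarrow0,
$$
whose first term has dimension $m-at$. Therefore
$$
\dim N'(v_1,\dots,v_t)=\varepsilon_t-(m-at)=\sum_{i>a}(\mu_i-t)_+\qquad\text{for }0\leq t\leq s.
$$
Both sides vanish for $t=s$. By \eqref{eq:ranks} and \eqref{eq:type}, the type of $B'$ in $\bG_k(L)$ is $(\mu_{a+1},\dots,\mu_k)$.
\end{proof}

\begin{remark}
Suppose that \eqref{eq:gap} holds for several integers $a_1<\dots<a_r$. The subspace of $\Lambda$ attached to $a_j$ is $N_{B,\Lambda}(v_1,\dots,v_{s_j})V$, where $s_j=\mu_{a_j+1}$ decreases with $j$. Hence the general member of $B$ carries a canonical flag of subspaces of dimensions $a_1,\dots,a_r$.
\end{remark}

We end this section by showing that a difference of two in \eqref{eq:gap} is needed for every partition.

\begin{proposition}\label{prop:optimal}
Let $\mu$ be a partition with at most $k$ parts, and let $n\geq|\mu|+2k$. Let $1\leq a<k$ be such that $1\leq\mu_a\leq\mu_{a+1}+1$. Then some family $B\subset\bG_k$ of type $\mu$ is not swept out by families of codimension $\mu_{a+1}+\dots+\mu_k$ in Grassmannians $\bG_k(L)$ with $\dim L=a$.
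\end{proposition}

\begin{proof}
Let $V=\Lambda_0\oplus Q$, and let $e_1,\dots,e_k$ be a basis of $\Lambda_0$. We set
$$
J\coloneqq\{i\leq k\mid\mu_i\in\{\mu_a,\mu_{a+1}\}\},\qquad r\coloneqq\#J,\qquad b\coloneqq\sum_{i\in J}\mu_i,\qquad\Lambda_J\coloneqq\langle e_i\mid i\in J\rangle.
$$
For $i\notin J$, we choose a subspace $N_i\subset\Hom(Q,\bC e_i)$ of dimension $\mu_i$. We also choose a general subspace $N_J\subset\Hom(Q,\Lambda_J)$ of dimension $b$. The maps $Q\to\Lambda_J$ that are not surjective form a cone of codimension $n-k-r+1>b$. So every nonzero element of $N_J$ is surjective. Moreover, for general $v_1,\dots,v_s$,
$$
\dim N_J(v_1,\dots,v_s)=(b-rs)_+=\sum_{i\in J}(\mu_i-s)_+,
$$
because the parts indexed by $J$ differ by at most one. Let $N\coloneqq N_J\oplus\bigoplus_{i\notin J}N_i$. The family $B$ associated with $N$ in Remark \ref{rem:linear} has type $\mu$.

Suppose that $B$ is swept out as in the statement. By \eqref{eq:restriction}, there is an $a$-dimensional subspace $L\subset\Lambda_0$ with $\dim N^L\geq\mu_1+\dots+\mu_a$. These subspaces form a projective variety. It is invariant under the torus that rescales $\Lambda_J$ and the lines $\bC e_i$ with $i\notin J$, and so it contains a fixed point. We may thus assume that $L$ is the sum of a subspace of $\Lambda_J$ and of some of these lines. Then
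$$
\dim N^L=\sum_{i\in K}\mu_i,
$$
where $K$ has at most $a$ elements, and either contains $J$ or is disjoint from it.

Since $\mu_a\geq1$, this sum reaches $\mu_1+\dots+\mu_a$ only if $K$ has $a$ elements and indexes $a$ largest parts of $\mu$. In that case $K$ consists of the indices smaller than $\min J$, together with $a+1-\min J$ elements of $J$. As $a$ and $a+1$ both lie in $J$, this number is at least $1$ and at most $r-1$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:A}, Corollary \ref{cor:B} and Theorem \ref{thm:C}}\label{s:rest}

In this section $\mu$ denotes the type of $B$, and we call \emph{gap} an integer $a\geq1$ satisfying \eqref{eq:gap}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The partition $\mu$ has exactly $\ell$ nonzero parts. Let $a\leq\ell$ be the largest gap, and set $a=0$ if there is none. Then $\mu_i\leq\mu_{i+1}+1$ for all $i>a$, and $\mu_{\ell+1}=0$. Hence $\mu_i\leq\ell+1-i$ for $a<i\leq\ell$, and
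$$
c\coloneqq\mu_{a+1}+\dots+\mu_\ell\leq\binom{\ell-a+1}{2}.
$$
If $a=0$, we take for $Z$ the point $\bG_0$, so that $I(Z)=\bG_k$ and $c=\codim B$. If $a\geq1$, we take the family $Z$ of Theorem \ref{thm:main}. Then $I(Z)$ is $a$-clustered of codimension $|\mu|-c$, and it contains $B$. The families in Theorem \ref{thm:main}(ii) are $(\ell-a)$-clustered of codimension $c$.

The converse is Lemma \ref{lem:sweep}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Suppose that $B$ has index $\ell\leq2$, and apply Theorem \ref{thm:A}. The case $a=0$ would give $\codim B\leq3$, so $a\geq1$. If $a=\ell$, then $B=I(Z)$. Otherwise $\ell=2$, $a=1$ and $c\leq1$. Here $B\neq I(Z)$ because their indices differ, so $B$ is a divisor in $I(Z)$.

Conversely, an incidence variety $I(Z)$ with $Z\subset\bG_a$ has index at most $a$, by Lemma \ref{lem:sweep}. Let $B$ be a divisor in $I(Z)$, with $Z\subset\bP(V)$. Since $\codim B\geq4$, we have $I(Z)\neq\bG_k$. The type of $Z$ has a single part, so \eqref{eq:type} gives $\codim I(Z)=\codim Z-(k-1)$. Therefore the Grassmann bundle
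$$
\widetilde I\coloneqq\{(L,\Lambda)\mid L\in Z,\ \Lambda\in\bG_k(L)\}
$$
has the same dimension as $I(Z)$, and $B$ is the image of an irreducible divisor of $\widetilde I$. The components of the fibres of this divisor over $Z$ have codimension at most one in $\bG_k(L)$, and hence index at most one. We conclude by Lemma \ref{lem:sweep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By \eqref{eq:type} and the definition of $s$, we have $\mu_1=s+1$. If none of $1,\dots,s$ were a gap, then $\mu_i\geq s+2-i$ for $i\leq s+1$. This would give $c\geq\binom{s+2}{2}$, against the assumption.

Let $a\leq s$ be the smallest gap. Then $\mu_i\geq s+2-i$ for $i\leq a$, so that
$$
c\geq\frac{a(2s+3-a)}{2}\geq\frac{a(s+3)}{2}.
$$
Theorem \ref{thm:main} gives a family $Z\subset\bG_a$ with $B\subset I(Z)$. Since $\mu_{a+1}\leq\mu_1-2<s$, item (i) of that theorem yields $B^{(s)}=I(Z)^{(s)}$.
\end{proof}

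\end{document}
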